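\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\operatorname{var}}

\begin{document}

\title[The shape theorem on nilpotent Cayley graphs]{An elementary proof of
the shape theorem on nilpotent Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K35, 20F65, 20F69}
\keywords{First passage percolation, nilpotent groups, shape theorem,
martingales}

\begin{abstract}
Benjamini and Tessera showed that first passage percolation on a Cayley graph
of a virtually nilpotent group has a deterministic scaling limit. We give a
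short proof of their theorem, under their hypotheses, in which the only
probabilistic tool is the orthogonality of martingale increments. It uses
neither Talagrand's inequality, nor an ergodic theorem, nor any estimate from
percolation theory. It also shows that one finite moment of high order can
replace the exponential moment.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In first passage percolation (FPP), the edges of a graph receive independent
random lengths, and one studies the resulting distance. On $\Z^d$ this
distance is asymptotic to a deterministic norm \cite{CD}. Benjamini and
Tessera \cite{BT} extended this shape theorem to all Cayley graphs of
polynomial growth, where the limit is a Carnot group. The purpose of this note
is to reach their result by elementary probability.

We first fix the setting. Let $G$ be an infinite, finitely generated,
virtually nilpotent group (for finite groups there is nothing to prove), and
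let $S$ be a finite symmetric generating set. We write $d$ for the word metric,
$|x|=d(1_G,x)$, and $B(n)=\{x:|x|\leq n\}$. By the theorem of Bass and
Guivarc'h \cite{Ba,Gu}, there are an integer $q\geq1$ and a constant $C_0$ such
that
\begin{equation}\label{eq:growth}
C_0^{-1}(1+n)^q\leq |B(n)|\leq C_0(1+n)^q\qquad(n\geq0).
\end{equation}
The edges of the Cayley graph $(G,S)$ carry i.i.d.\ weights $\omega(e)$ with
law $\nu$ on $[0,\infty)$. The infimum of the total weights of the paths from
$x$ to $y$ is denoted by $d_\omega(x,y)$, and $\bar d=\E d_\omega$ is the
\emph{average distance}. Closed balls about $1_G$ for these two distances are
written $B_\omega(r)$ and $\bar B(r)$.

\medskip
\noindent{\bf Standing assumptions.} They are those of \cite{BT}.
\begin{itemize}
\item {\bf (A1)} $\E\exp(c\,\omega(e))<\infty$ for some $c>0$.
\item {\bf (A2)} $\bar d\geq a\,d$ for some $a>0$.
\end{itemize}
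Thus $ad\leq\bar d\leq bd$ with $b=\E\omega(e)$, and $\bar d$ is a
left-invariant distance with finite balls. An atom at $0$ is allowed, and we
assume nothing about its mass beyond (A2). In its presence $d_\omega$ is a
pseudo-distance.

\subsection{Scaling limits of nilpotent groups}
Pointed (pseudo-)metric spaces $(X_n,o_n)$ converge to $(X,o)$ in the
\emph{pointed Gromov--Hausdorff sense} if, for all $r>\eps>0$ and all large
$n$, there is a map from the $r$-ball about $o_n$ to $X$ which sends $o_n$ to
$o$, changes distances by at most $\eps$, and whose image comes within $\eps$
of every point of the $(r-\eps)$-ball about $o$. For a proper geodesic limit,
this gives the convergence of the balls of each radius \cite[\S8.1]{BBI}.

\begin{defn}
A distance $\delta$ is \emph{asymptotically geodesic} if for every $\eps>0$
there is $\alpha$ such that any two points $x,y$ are joined by a chain
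$x=x_0,\dots,x_m=y$ with $\delta(x_i,x_{i+1})\leq\alpha$ for all $i$ and
$\sum_i\delta(x_i,x_{i+1})\leq(1+\eps)\delta(x,y)$.
\end{defn}

Word metrics are examples. Apart from \eqref{eq:growth}, the only result that
we quote is the following deterministic theorem, which is also an input of
\cite{BT}.

\begin{thmm}[Pansu \cite{Pa}; see also {\cite[Corollary 1.9]{Br}}]
There is a Carnot group $N_\R$, depending only on $G$, with the following
property. If $\delta$ is a left-invariant, asymptotically geodesic distance on
$G$ with finite balls, then $(G,\delta/n,1_G)$ converges in the pointed
Gromov--Hausdorff sense to $N_\R$, endowed with the left-invariant
Carnot--Carath\'eodory metric defined by some norm on the first layer of its
Lie algebra.
\end{thmm}

We denote by $d_{cc}$ the metric obtained for $\delta=d$.

\subsection{The shape theorem}

\begin{thm}[Benjamini--Tessera \cite{BT}]\label{thm:main}
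Assume {\rm(A1)} and {\rm(A2)}. There is a deterministic left-invariant
Carnot--Carath\'eodory metric $d'_{cc}$ on $N_\R$, bi-Lipschitz equivalent to
$d_{cc}$, such that almost surely $(G,d_\omega/n,1_G)$ converges to
$(N_\R,d'_{cc})$ in the pointed Gromov--Hausdorff sense.
\end{thm}

Everything rests on one estimate. Put
\[
\Phi_n=\max_{x,y\in B(n)}\left|d_\omega(x,y)-\bar d(x,y)\right|,
\qquad \theta=\frac1{4(q+1)(2q+1)}.
\]

\begin{prop}\label{prop:fluct}
There is a constant $C$ such that $\E\Phi_n\leq Cn^{1-\theta}$ for all
$n\geq1$.
\end{prop}

The errors $2^{-k}\E\Phi_{2^k}$ are therefore summable. This yields both the
almost sure bound $\Phi_n=o(n)$ and the next statement, which allows us to
apply Pansu's theorem.

\begin{prop}[\cite{BT,Te}]\label{prop:geod}
The distance $\bar d$ is asymptotically geodesic.
\end{prop}

\subsection{Earlier work and the present proof}
The plan of comparing $d_\omega$ with $\bar d$, finding approximate midpoints
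for $\bar d$, and applying Pansu's theorem comes from \cite{BT} and
\cite{Te}. Its engine there is Talagrand's concentration inequality
\cite[Proposition 8.3]{Ta}. That inequality concerns paths with a bounded
number of edges, so its use also calls for some control on the number of edges
of a geodesic. So does Kesten's variance bound on $\Z^d$ \cite{Ke}. Such
control is delicate when weights can vanish.

A second route passes through ergodic theorems and polygonal approximation of
horizontal curves in $N_\R$, and it allows dependent weights. Cantrell and
Furman \cite{CF} treat in this way weights bounded away from $0$ and $\infty$.
Coletti and de Lima \cite{CL} allow unbounded and zero weights, assuming a tail
bound and an almost sure linear lower bound on $d_\omega$. To recover Theorem
\ref{thm:main} from their work, the latter bound must first be deduced from
(A2), which only concerns the mean.

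We reveal the weights in the order in which the growing ball meets them, one
unit of time at a time. The number of steps is then given by the passage time
itself, and the edges of geodesics are never counted. This martingale is not
new. Zhang \cite{Zh} uses it on $\Z^d$, together with cluster estimates from
subcritical percolation. Aldous \cite{Al} uses it for exponential weights on
finite graphs, and we borrow his idea of bounding the variance through the
decrements of the expected remaining time.

What appears to be new is the way we bound these decrements. The \emph{first
step} of the same martingale shows that two sets which are far apart on average
are rarely joined within unit time. Summing this over the cells of a cover
controls all the decrements at once, for every law $\nu$. The resulting
variance bound (\S\ref{sec:var}) is all the concentration that we need. We also
replace the two-sided dyadic subdivision of \cite{BT,Te} by a short one-sided
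induction (\S\ref{sec:geod}).

\section{A variance bound on finite graphs}\label{sec:var}

In this section $X=(V,E)$ is a finite connected graph with independent weights
$\omega(e)\geq0$ having finite third moments. Let $W$ be the maximum of $1$ and
of all the weights. For non-empty $A,Y\subset V$, let $\tau(A,Y)$ be the least
weight of a path in $X$ from $A$ to $Y$.

Fix $A$. For each integer $k\geq0$ set
\[
I_k=\{v:\tau(A,v)<k\},\qquad U_k=A\cup I_k\cup\{\text{neighbours of }I_k\}.
\]
Let $\F_k$ be generated by $I_k$ and by the weights of the edges touching
$I_k$, and let $W_k\leq W$ be the largest of these weights. Note that
$I_0=\emptyset$, so that $U_0=A$ and $\F_0$ is trivial; we put $W_0=0$.

A path starting in a set $I$ uses only edges touching $I$, up to and including
its first exit from $I$. Hence the weights of these edges decide whether
$I_k=I$, and in that case they determine $\tau(A,v)$ for all $v\in I$. It
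follows that $\F_k\subset\F_{k+1}$, that $\min(\tau(A,Y),k)$ is
$\F_k$-measurable, and that conditionally on $\F_k$ the edges not touching
$I_k$ have independent weights with their original laws.

\begin{lem}\label{lem:restart}
Let $Y\subset V$ be non-empty, $\tau=\tau(A,Y)$, and $h(U)=\E\tau(U,Y)$ for
deterministic $U$. Then for all $k\geq0$,
\begin{gather}
\tau(U_k,Y)\leq(\tau-k)_+\leq\tau(U_k,Y)+W_k,\label{eq:restart}\\
\E[\tau\mid\F_k]=\min(\tau,k)+h(U_k)+\eps_k,
\qquad\text{with }0\leq\eps_k\leq W.\label{eq:mart}
\end{gather}
Moreover,
\begin{equation}\label{eq:fast}
P\big(\tau(A,Y)<1\big)\cdot\E\tau(A,Y)\leq2\,\E W.
\end{equation}
\end{lem}

\begin{proof}
If $\tau<k$, then $Y$ meets $I_k$ and $\tau(U_k,Y)=0$. Otherwise an optimal
path from $A$ to $Y$ has a first vertex outside $I_k$. This vertex lies in
$U_k$ and is not reached before time $k$, so $\tau\geq k+\tau(U_k,Y)$. On the
other hand, every vertex of $U_k$ is reached by time $k+W_k$. This proves
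\eqref{eq:restart}.

For fixed $U$, the time $\tau(U,Y)$ does not depend on the edges with both ends
in $U$. All edges touching $I_k$ have both ends in $U_k$, so
$\E[\tau(U_k,Y)\mid\F_k]=h(U_k)$. Conditioning \eqref{eq:restart} on $\F_k$
gives \eqref{eq:mart}.

Finally, $h(U_1)\leq h(A)=\E\tau$, and $h(U_1)=0$ when $\tau<1$. The
expectation of \eqref{eq:mart} with $k=1$ thus gives
$\E\tau\leq1+P(\tau\geq1)\,\E\tau+\E W$, whence \eqref{eq:fast}.
\end{proof}

\begin{prop}\label{prop:var}
Suppose that, for its graph distance, $X$ has diameter at most $D\geq1$ and is
covered by $m$ non-empty sets $V_1,\dots,V_m$ of diameter at most $r$. Then for
all $x,y\in V$,
\[
\var\tau(x,y)\leq22\,D\,(r+m^2)\,\E W^3.
\]
\end{prop}

\begin{proof}
Take $A=\{x\}$ and $Y=\{y\}$, so that $\tau\leq DW$. Put
\[
\Delta_k=\E[\tau\mid\F_{k+1}]-\E[\tau\mid\F_k],\qquad g_k=h(U_k)-h(U_{k+1}).
\]
The sets $U_k$ increase, so $g_k\geq0$ and $\sum_kg_k\leq\E\tau\leq D\,\E W$.
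On the event $\{\tau<k\}$ the value of $\tau$ is known at step $k$, and
$\Delta_k=0$. For the remaining values of $k$, of which there are at most
$2DW$, \eqref{eq:mart} gives $|\Delta_k|\leq2W+g_k$. By orthogonality,
\begin{equation}\label{eq:orth}
\var\tau=\E\sum_k\Delta_k^2\leq16D\,\E W^3+2D\,\E W\cdot\E\max_kg_k.
\end{equation}

Call a pair $(i,j)$ \emph{fast} if $\tau(V_i,V_j)<1$. Any $v\in U_{k+1}$ is
equal or adjacent to some $v'\in I_{k+1}$. By \eqref{eq:restart} with target
$\{v'\}$, there is $u\in U_k$ with $\tau(u,v')<1$. Hence $u\in V_i$ and
$v'\in V_j$ for some fast pair $(i,j)$.

Now freeze $\omega$, and with it the sets $U_k$ and the fast pairs. Let
$\tau',W'$ refer to an independent copy of the weights. We have
$\tau'(u,v)\leq(2r+1)W'+\tau'(V_i,V_j)$, and since $v\in U_{k+1}$ was arbitrary,
\[
\tau'(U_k,y)\leq\tau'(U_{k+1},y)+(2r+1)W'+\sum_{(i,j)\text{ fast}}\tau'(V_i,V_j).
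\]
Averaging over the copy gives
\[
g_k\leq(2r+1)\,\E W+\sum_{i,j}\mathbf 1_{\{\tau(V_i,V_j)<1\}}\,\E\tau(V_i,V_j).
\]
The right-hand side does not depend on $k$, and by \eqref{eq:fast} each of the
$m^2$ terms of the sum has mean at most $2\,\E W$. Therefore
$\E\max_kg_k\leq(2r+1+2m^2)\,\E W$. Insert this in \eqref{eq:orth} and use
$(\E W)^2\leq\E W^3$.
\end{proof}

\section{Fluctuations about the average distance: proof of Proposition
\ref{prop:fluct}}\label{sec:fluct}

For an integer $R\geq1$, let $X_R$ be the subgraph of $(G,S)$ induced on
$B(R)$. It is connected, of diameter at most $2R$. In this section $\tau$ and
$W$ refer to $X_R$, and $C$ denotes constants depending only on $G$, $S$ and
$\nu$. With $p=3q/\theta$, (A1) and \eqref{eq:growth} give $\E W^p\leq CR^q$,
so
\begin{equation}\label{eq:W}
\E W^3\leq CR^{\theta}.
\end{equation}

\begin{lem}\label{lem:ball}
The variable $Z=\max_{x,y\in B(R)}|\tau(x,y)-\E\tau(x,y)|$ satisfies
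$\E Z\leq CR^{1-\theta}$.
\end{lem}

\begin{proof}
Let $0<\beta<1$ and $r=\lceil R^{1-\beta}\rceil$. Choose a maximal family of
points of $B(R-r)$ at mutual distances greater than $r$. The balls of radius
$\lfloor r/2\rfloor$ about them are disjoint and lie in $B(R)$, so by
\eqref{eq:growth} there are at most $CR^{q\beta}$ such points. From any vertex
of $X_R$ we can reach $B(R-r)$ in at most $r$ steps, and then one of these
points in at most $r$ further steps, without leaving $X_R$. So $X_R$ is covered
by at most $CR^{q\beta}$ sets of diameter at most $8R^{1-\beta}$ in $X_R$.

We use this twice. First take $\beta=1/(2q+1)=4(q+1)\theta$, so that
$2q\beta=1-\beta$. Proposition \ref{prop:var} and \eqref{eq:W} give
\[
\var\tau(x,y)\leq\sigma^2:=CR^{2-4(q+1)\theta+\theta}\qquad(x,y\in B(R)).
\]
Then take $\beta=2\theta$, and pick one point $z_i$ in each of the
$m\leq CR^{2q\theta}$ sets of the cover. We have
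\[
Z\leq\Big(\sum_{i,j}|\tau(z_i,z_j)-\E\tau(z_i,z_j)|^2\Big)^{1/2}
+16R^{1-2\theta}(W+\E W).
\]
Hence $\E Z\leq m\sigma+32R^{1-2\theta}\,\E W\leq CR^{1-\theta}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fluct}]
Fix an integer $K$ with $a(K-1)\geq2b+2$, and take $R=Kn$. Let $x,y\in B(n)$
and $|z|=R$. A path through $1_G$ shows that $\E\tau(x,y)\leq2bn$. Since
$\tau\geq d_\omega$, (A2) shows that $\E\tau(x,z)\geq(2b+2)n$.

If $Z\leq n$, it follows that $\tau(x,z)\geq\tau(x,y)$ for every such $z$. A
path from $x$ to $y$ then gains nothing by leaving $X_R$, so
$d_\omega(x,y)=\tau(x,y)$. If $Z>n$, then $\tau(x,y)\leq2bn+Z\leq(2b+1)Z$. In
both cases $0\leq\tau(x,y)-d_\omega(x,y)\leq(2b+1)Z$, and thus
\[
|d_\omega(x,y)-\E\tau(x,y)|\leq(2b+2)Z.
\]
Taking expectations, $|\bar d(x,y)-\E\tau(x,y)|\leq(2b+2)\,\E Z$. So
$\Phi_n\leq(2b+2)(Z+\E Z)$, and Lemma \ref{lem:ball} concludes the proof.
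\end{proof}

\section{Geodesicity of the average distance: proof of Proposition
\ref{prop:geod}}\label{sec:geod}

\begin{lem}\label{lem:mid}
There are constants $C_1$ and $\ell_0>0$ such that, whenever
$\ell=\bar d(x,y)\geq\ell_0$, some $z\in G$ satisfies
\[
\max\{\bar d(x,z),\bar d(z,y)\}\leq2\ell/3,\qquad
\bar d(x,z)+\bar d(z,y)\leq\ell+C_1\ell^{1-\theta}.
\]
\end{lem}

\begin{proof}
We may suppose that $x=1_G$ and $\ell\geq6b$. Both $y$ and the shell
$\Sigma=\{z:\ell/2\leq\bar d(x,z)\leq\ell/2+b\}$ lie in $B(n)$, where
$n=\lceil\ell/a\rceil$. Every path from $x$ to $y$ meets $\Sigma$, so
$\min_{z\in\Sigma}(d_\omega(x,z)+d_\omega(z,y))\leq d_\omega(x,y)$. Therefore
\[
\min_{z\in\Sigma}\big(\bar d(x,z)+\bar d(z,y)\big)\leq\ell+3\Phi_n.
\]
The left-hand side is deterministic, so by Proposition \ref{prop:fluct} it is
at most $\ell+C_1\ell^{1-\theta}$. A minimizing $z$ has
$\bar d(x,z)\leq\ell/2+b$ and $\bar d(z,y)\leq\ell/2+C_1\ell^{1-\theta}$. Both
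bounds are at most $2\ell/3$ when $\ell$ is large.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:geod}]
Let $\alpha\geq\ell_0$ and $L_j=(3/2)^j\alpha$. We claim that two points at
average distance $\ell\leq L_j$ are joined by a chain whose steps have
$\bar d$-length at most $\alpha$, and whose total $\bar d$-length is at most
\[
\ell\prod_{0\leq i<j}\big(1+C_1L_i^{-\theta}\big).
\]
For $j=0$ a single step will do. If $L_j<\ell\leq L_{j+1}$, Lemma
\ref{lem:mid} splits the pair into two pairs whose distances are at most $L_j$
and add up to at most $\ell(1+C_1L_j^{-\theta})$. The claim follows by
induction. The product is at most
$\exp\big(C_1\alpha^{-\theta}/(1-(2/3)^\theta)\big)$, which tends to $1$ as
$\alpha\to\infty$.
\end{proof}

\section{The scaling limit: proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:geod} and Pansu's theorem, $(G,\bar d/n,1_G)$
converges to $(N_\R,d'_{cc})$ for some Carnot--Carath\'eodory metric
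$d'_{cc}$. It is bi-Lipschitz equivalent to $d_{cc}$, because any two norms on
the first layer are equivalent.

By Proposition \ref{prop:fluct}, the series $\sum_k2^{-k}\Phi_{2^k}$ has finite
mean. As $\Phi_n$ is non-decreasing, $\Phi_n=o(n)$ almost surely. Fix such an
$\omega$, and let $r>3\eps>0$. Since
$|d_\omega(1_G,x)-\bar d(1_G,x)|\leq\Phi_{|x|}$ and $\bar d\geq ad$, the ratio
$d_\omega(1_G,x)/\bar d(1_G,x)$ tends to $1$ as $|x|\to\infty$. So for large
$n$,
\begin{equation}\label{eq:balls}
\bar B((r-\eps)n)\subset B_\omega(rn)\subset\bar B((r+\eps)n),
\end{equation}
and $|d_\omega-\bar d|\leq\eps n$ on the largest of these balls.

For large $n$ there is also a pointed map $f:\bar B((r+\eps)n)\to N_\R$ which
distorts $\bar d/n$ by at most $\eps$, and whose image comes within $\eps$ of
every point of the $r$-ball. Its restriction to $B_\omega(rn)$ distorts
$d_\omega/n$ by at most $2\eps$. If a point of the $(r-3\eps)$-ball of $N_\R$
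is within $\eps$ of $f(x)$, then $\bar d(1_G,x)\leq(r-\eps)n$, so
$x\in B_\omega(rn)$ by \eqref{eq:balls}. Thus the restriction of $f$ satisfies
the definition of convergence, with $3\eps$ in place of $\eps$. \qed

\section{Remarks}

\subsection{The hypotheses}
Beyond the finiteness of low moments, (A1) served only to obtain
\eqref{eq:W}. Theorem \ref{thm:main} therefore holds under (A2) as soon as
$\nu$ has a finite moment of order $p=12q(q+1)(2q+1)$. We made no attempt to
optimize this value. Assumption (A2) plays no role in \S\ref{sec:var} or in
Lemma \ref{lem:ball}, which remain true when the edges of weight zero form a
critical or supercritical percolation.

\subsection{The size of the fluctuations}
The bound $n^{1-\theta}$ is much weaker than the bound $(n\log n)^{1/2}$ that
\cite{BT,Te} derive from Talagrand's inequality. The shape theorem does not
see the difference, since all that it requires is the convergence of
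$\sum_k2^{-k}\E\Phi_{2^k}$.

\begin{thebibliography}{BBI}

\bibitem[Al]{Al} D. J. Aldous. Weak concentration for first passage
percolation times on graphs and general increasing set-valued processes.
\emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13 (2016), 925--940.

\bibitem[Ba]{Ba} H. Bass. The degree of polynomial growth of finitely
generated nilpotent groups. \emph{Proc. London Math. Soc.} (3) 25 (1972),
603--614.

\bibitem[BT]{BT} I. Benjamini and R. Tessera. First passage percolation on
nilpotent Cayley graphs. \emph{Electron. J. Probab.} 20 (2015).
arXiv:1410.3292.

\bibitem[Br]{Br} E. Breuillard. Geometry of locally compact groups of
polynomial growth and shape of large balls. \emph{Groups Geom. Dyn.} 8 (2014),
669--732. arXiv:0704.0095.

\bibitem[BBI]{BBI} D. Burago, Y. Burago and S. Ivanov. \emph{A course in
metric geometry}. Graduate Studies in Mathematics 33, Amer. Math. Soc., 2001.

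\bibitem[CF]{CF} M. Cantrell and A. Furman. Asymptotic shapes for ergodic
families of metrics on nilpotent groups. \emph{Groups Geom. Dyn.} 11 (2017).
arXiv:1508.00244.

\bibitem[CL]{CL} C. F. Coletti and L. R. de Lima. Asymptotic shape of
subadditive processes on groups of polynomial growth. arXiv:2312.07811.

\bibitem[CD]{CD} J. T. Cox and R. Durrett. Some limit theorems for percolation
processes with necessary and sufficient conditions. \emph{Ann. Probab.} 9
(1981), 583--603.

\bibitem[Gu]{Gu} Y. Guivarc'h. Croissance polynomiale et p\'eriodes des
fonctions harmoniques. \emph{Bull. Soc. Math. France} 101 (1973), 333--379.

\bibitem[Ke]{Ke} H. Kesten. On the speed of convergence in first-passage
percolation. \emph{Ann. Appl. Probab.} 3 (1993), 296--338.

\bibitem[Pa]{Pa} P. Pansu. Croissance des boules et des g\'eod\'esiques
ferm\'ees dans les nilvari\'et\'es. \emph{Ergodic Theory Dynam. Systems} 3
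(1983), 415--445.

\bibitem[Ta]{Ta} M. Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81 (1995), 73--205.

\bibitem[Te]{Te} R. Tessera. Speed of convergence in first passage percolation
and geodesicity of the average distance. \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} 54 (2018), 569--586.

\bibitem[Zh]{Zh} Y. Zhang. On the concentration and the convergence rate with
a moment condition in first passage percolation. \emph{Stochastic Process.
Appl.} 120 (2010). arXiv:0808.3021.

\end{thebibliography}

\end{document}
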